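\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gc}{\mathcal{G}_{\mathrm{c}}}
\newcommand{\Ginf}{\mathcal{G}^\infty}
\newcommand{\Gs}{\mathcal{G}^{\{s\}}}
\newcommand{\Cc}{C^\infty_{\mathrm{c}}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
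\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\esp}{\mathrm{e}}
\newcommand{\val}{\mathrm{v}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\singsupp}{\operatorname{sing\,supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf Necessary and sufficient conditions for the hypoellipticity of systems with constant Colombeau coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a system $P(D)$ with constant Colombeau coefficients is $\Ginf$-hypoelliptic if and only if the matrix $P(\zeta)$ is injective at every fast scale generalized point $\zeta$ whose imaginary part is of log-type. No hypothesis is made on the coefficients or on the number of equations. For a single operator it follows that Garetto's necessary condition is sufficient whenever it is not vacuous. For an arbitrary system we determine exactly the directions in which microlocal regularity fails. We also characterize, in terms of the symbol, $\G$-hypoellipticity on basic functionals, and Colombeau-Gevrey and Colombeau-analytic hypoellipticity.
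\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The hypoellipticity of a differential operator with constant complex coefficients can be read off from the complex zeros of its symbol. This is H\"ormander's theorem \cite[Section 11.1]{H2}, extended to overdetermined systems through the work of H\"ormander \cite{H58} and Lech \cite{Lech}. In Colombeau theory the coefficients belong to the ring $\wt\C$ of generalized numbers and smoothness is replaced by $\Ginf$-regularity. Sufficient conditions for hypoellipticity in this setting were given in \cite{NP,HO,HOP,GGO,G06}. In the opposite direction, the main theorem of Garetto's paper \cite[Subsection 4.1.1]{G} states that a $\Ginf$-hypoelliptic operator $P(D)$ satisfies
\begin{equation}\label{garetto}
\val(|\Re\zeta|)\ge 0\qquad\text{for all }\zeta\in N(P).
\end{equation}
Here $N(P)$ consists of the zeros of $P$ in $\wt\C^n$ with $|\Im\zeta_\eps|=O(\log(1/\eps))$, and $\val(r)=\sup\{b: r_\eps=O(\eps^b)\}$. Later Garetto \cite{G08} characterized $\G$- and $\Ginf$-hypoellipticity on basic functionals by the regularity of a fundamental solution. From this she derived necessary conditions on the symbol, under an invertibility assumption; see also \cite{G10}. To our knowledge, no condition on the symbol was known to be both necessary and sufficient for general operators.

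In this paper we find such a condition, and we do so for all systems. The material is arranged as follows.

Section \ref{sec_pre} attaches to a matrix $P$ of generalized polynomials a closed cone $\Sigma(P)\subseteq\R^n\setminus0$ of critical directions. It also expresses regularity through the behaviour of Fourier transforms at frequencies lying between two negative powers of $\eps$. For $\Ginf$ this point of view is found in the work of Vernaeve \cite{V}.

Section \ref{sec_est} contains the estimate on which all our sufficiency proofs rest. The usual parametrix constructions gain a power of $|\xi|$ at each step. Such a gain is not available here, because the zeros of a $\Ginf$-hypoelliptic symbol may lie at a distance from $\R^n$ only slightly larger than $\log(1/\eps)$. We gain a constant factor at each step and take a number of steps proportional to $\log(1/\eps)$. The cut-off functions and the Neumann series that we use come from the classical theory of the analytic wave front set \cite[Sections 8.4, 8.6]{H1}. To treat systems we prove a division theorem in which the degree and the remainder are bounded independently of the coefficients. It is a local, quantitative relative of Lech's theorem \cite{Lech}.

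Section \ref{sec_main} proves the inclusion
\[
\WF(u)\subseteq \WF(P(D)u)\cup(\Om\times\Sigma(P))
\]
and constructs a solution of $P(D)u=0$ for which it is an equality. Our main result, Theorem \ref{theo_main}, follows: $P(D)$ is $\Ginf$-hypoelliptic exactly when $P(\zeta)$ is injective at all generalized points with
\[
|\Im\zeta_\eps|=O(\log(1/\eps)),\qquad |\zeta_\eps|\ge\eps^{-a}\quad\text{for some }a>0.
\]
For a single operator we settle the converse of Garetto's theorem. Condition \eqref{garetto} is sufficient if $N(P)\ne\emptyset$, and it need not be sufficient if $N(P)=\emptyset$.

Section \ref{sec_other} gives necessary and sufficient conditions, again for all systems, for other types of regularity. The first is the $\G$-hypoellipticity of \cite{G08,G10}. The others are Gevrey and analytic hypoellipticity, for which the search for necessary conditions was proposed in the introduction of \cite{G}.

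An appendix proves the fact about valued fields that is used in Section \ref{sec_est}.

\section{Preliminaries from Colombeau theory}\label{sec_pre}

We work with the special Colombeau algebra $\G(\Om)$ of \cite{GKOS}, where $\Om\subseteq\R^n$ is open. An element $u$ belongs to $\Ginf(\Om)$ if for every compact $K\subseteq\Om$ there is $p$ such that $\sup_K|\partial^\alpha u_\eps|=O(\eps^{-p})$ for all $\alpha$. We put $D=-i\partial$ and
\[
\lambda_\eps=\log(1/\eps).
\]
Throughout, $P$ is a $k'\times k$ matrix of polynomials in $n$ variables, of degree at most $m$, with coefficients in $\wt\C$. We fix a representative $(P_\eps)_\eps$. The operator $P(D)$ acts on vectors with $k$ components, and a vector is regular if all its components are.

\subsection{Generalized points and critical directions}

For a complex matrix $A$ let $\sigma(A)=\min_{|w|=1}|Aw|$, with Euclidean norms. The function $\sigma$ is Lipschitz continuous, so $\sigma(P(\zeta))\in\wt\R$ is well defined for $\zeta\in\wt\C^n$. For $r,r'\in\wt\R$ we write $r>r'$ if $r_\eps-r'_\eps\ge\eps^c$ for some $c$ and all small $\eps$. Thus $z\in\wt\C$ is invertible if and only if $|z|>0$.

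A \emph{null sequence} is the set $S\subseteq(0,1)$ of terms of a sequence which decreases strictly to $0$. A net is \emph{negligible along $S$} if it is $O(\eps^q)$ on $S$ for every $q$. Inequalities imposed on a generalized point are meant to hold for some representative and all small $\eps$.

\begin{remark}\label{rem_sel}
We shall use three elementary facts.
\begin{itemize}
\item[(i)] The relation $r>r'$ fails if and only if $\max\{r_\eps-r'_\eps,0\}$ is negligible along some null sequence.
\item[(ii)] Let $g_\eps$ be continuous real functions on nonempty compact sets $X_\eps$. Suppose that for every choice of $\zeta_\eps\in X_\eps$ there is $c$ with $g_\eps(\zeta_\eps)\ge\eps^c$ for small $\eps$. Then $\min_{X_\eps}g_\eps\ge\eps^c$ for some $c$ and small $\eps$, as one sees by choosing minimum points.
\item[(iii)] Countably many null sequences have pairwise disjoint subsequences. To obtain them, visit each sequence infinitely often and select at each visit a term smaller than all terms selected before.
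\end{itemize}
\end{remark}

\begin{definition}\label{def_crit}
A point $\zeta\in\wt\C^n$ is \emph{admissible} if $\Im\zeta$ is of log-type, that is, $|\Im\zeta_\eps|=O(\lambda_\eps)$. It is \emph{fast scale} if $|\zeta_\eps|\ge\eps^{-a}$ for some $a>0$.

A \emph{critical sequence} for $P$ is a family $(\zeta_\eps)_{\eps\in S}$ in $\C^n$, indexed by a null sequence, such that $\sigma(P_\eps(\zeta_\eps))$ is negligible along $S$ and, for some $a,L>0$,
\begin{equation}\label{crit}
\eps^{-a}\le|\zeta_\eps|\le\eps^{-L},\qquad|\Im\zeta_\eps|\le L\lambda_\eps,\qquad\eps\in S.
\end{equation}
If $\Re\zeta_\eps/|\Re\zeta_\eps|$ converges along $S$, its limit is a \emph{critical direction}. We denote by $\Sigma(P)$ the smallest closed conic subset of $\R^n\setminus0$ containing all critical directions.
\end{definition}

These notions do not depend on the representative of $P$.

\begin{proposition}\label{prop_inj}
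The following assertions are equivalent:
\begin{itemize}
\item[(i)] $\Sigma(P)=\emptyset$;
\item[(ii)] $P$ has no critical sequence;
\item[(iii)] $\sigma(P(\zeta))>0$ for all admissible fast scale $\zeta$;
\item[(iv)] $P(\zeta):\wt\C^k\to\wt\C^{k'}$ is injective for all admissible fast scale $\zeta$.
\end{itemize}
\end{proposition}
\begin{proof}
The first two assertions are equivalent because the unit sphere is compact. A critical sequence extends to an admissible fast scale point if we put $\zeta_\eps=(\eps^{-1},0,\dots,0)$ for $\eps\notin S$. Hence $(ii)\Leftrightarrow(iii)$ by Remark \ref{rem_sel}(i). The inequality $|Aw|\ge\sigma(A)|w|$ gives $(iii)\Rightarrow(iv)$. Finally, let $\sigma(P_\eps(\zeta_\eps))$ be negligible along $S$. Take a minimizing unit vector $w_\eps$ for $\eps\in S$ and $w_\eps=0$ otherwise. Then $w\neq0$ and $P(\zeta)w=0$.
\end{proof}

\subsection{Basic functionals and wave front sets}

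Following \cite{G06}, a functional $T:\Gc(\Om)\to\wt\C$ on the compactly supported generalized functions is called \emph{basic} if $T(\phi)=[(T_\eps(\phi_\eps))_\eps]$ for a net of distributions with the following property. For each compact $K\subseteq\Om$ there are $p\in\N$ and $\eps_0>0$ such that
\begin{equation}\label{basic}
|T_\eps(\psi)|\le\eps^{-p}\|\psi\|_{C^p}\qquad\text{if }\supp\psi\subseteq K,\ \eps<\eps_0.
\end{equation}
Integration embeds $\G(\Om)$ in the space of basic functionals \cite{G05,G06}. The sets $\singsupp_\G T$ and $\singsupp_{\Ginf}T$ consist of the points near which $T$ is not given by an element of $\G$, respectively of $\Ginf$.

For $\varphi\in\Cc(\Om)$, an open cone $\Gamma\subseteq\R^n\setminus0$ and $j,a>0$, consider the following property: for every $L$ and all sufficiently small $\eps$,
\begin{equation}\label{decay}
|\wh{\varphi T_\eps}(\xi)|\le|\xi|^{-j}\qquad\text{if }\xi\in\Gamma,\ \eps^{-a}\le|\xi|\le\eps^{-L}.
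\end{equation}

\begin{definition}
We say that $\varphi T$ has \emph{$\Ginf$-decay in $\Gamma$} if this property holds for all $j$ and $a$. It has \emph{$\G$-decay in $\Gamma$} if for every $j$ it holds for some $a$.

A point $(x_0,\xi_0)\in\Om\times(\R^n\setminus0)$ lies outside $\WF(T)$ if there are a neighborhood $U$ of $x_0$ and an open cone $\Gamma\ni\xi_0$ such that $\varphi T$ has $\Ginf$-decay in $\Gamma$ for all $\varphi\in\Cc(U)$.
\end{definition}

The choice of the net is immaterial. Indeed, if $T=0$ near $\supp\varphi$, then $\max_{|\xi|\le\eps^{-L}}|\wh{\varphi T_\eps}(\xi)|$ is negligible, since we can apply $T$ to $[(\varphi\,\esp^{-ix\xi_\eps})_\eps]$ with $\xi_\eps$ a maximum point. Leibniz' rule gives $\WF(P(D)T)\subseteq\WF(T)$.

\begin{lemma}\label{lemma_wf}
\leavevmode
\begin{itemize}
\item[(i)] For $u\in\G(\Om)$ the set $\WF(u)$ is the usual generalized wave front set, as defined in \cite{HOP}.
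\item[(ii)] A basic functional $T$ belongs to $\Ginf$ (respectively $\G$) near $x_0$ if and only if $\varphi T$ has $\Ginf$-decay (respectively $\G$-decay) in $\R^n\setminus0$ for all $\varphi$ supported in some neighborhood of $x_0$. In particular, $\WF(T)$ projects onto $\singsupp_{\Ginf}T$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ The usual definition requires, in place of $\Ginf$-decay, a number $p$ such that $\sup_\Gamma(1+|\xi|)^j|\wh{\varphi u_\eps}(\xi)|=O(\eps^{-p})$ for all $j$. This implies $\Ginf$-decay, since $\eps^{-p}\le|\xi|^{p/a}$ in \eqref{decay}.

Conversely, let $\|\varphi u_\eps\|_{L^1}=O(\eps^{-p})$ with $p\ge0$, and fix $j\ge1$. By moderateness there is $L$ with $(1+|\xi|)^{j+1}|\wh{\varphi u_\eps}(\xi)|=O(\eps^{-L})$. Hence $(1+|\xi|)^j|\wh{\varphi u_\eps}(\xi)|$ is $O(1)$ for $|\xi|\ge\eps^{-L}$. It is $O(\eps^{-p-1})$ for $|\xi|\le\eps^{-1/j}$, and by \eqref{decay} it is $O(1)$ in the rest of $\Gamma$.

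$(ii)$ Necessity follows by integration by parts. For sufficiency take $\varphi=1$ near $x_0$ and put $g_\eps=\wh{\varphi T_\eps}$, so that $|g_\eps(\xi)|\le C\eps^{-p}(1+|\xi|)^p$. For each integer $j\ge1$ choose $a_j$ for which \eqref{decay} holds; in the $\Ginf$ case choose $a_j=1/(p+j)$. If $L_\eps\to\infty$ slowly enough, then for small $\eps$ the estimate \eqref{decay} holds with $a=a_j$ and $L=L_\eps$ for all $j\le L_\eps$. Set
\[
v_\eps(x)=(2\pi)^{-n}\int_{|\xi|\le\eps^{-L_\eps}}\esp^{ix\xi}g_\eps(\xi)\,d\xi.
\]
Taking $j=|\alpha|+n+1$ and splitting the integral at $|\xi|=\eps^{-a_j}$, we get $\sup|\partial^\alpha v_\eps|=O(\eps^{-p-a_j(p+j)})$. Thus $v\in\G(\R^n)$, and $v\in\Ginf(\R^n)$ in the $\Ginf$ case. For $\phi\in\Gc(\Om)$ there is $p'$ with $|g_\eps(\xi)\wh{\phi_\eps}(-\xi)|\le\eps^{-p'}|\xi|^{-n-1}$. By Parseval's formula $(\varphi T_\eps-v_\eps)(\phi_\eps)=O(\eps^{L_\eps-p'})$, which is negligible. Hence $\varphi T=v$. The last assertion follows by compactness of the sphere.
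\end{proof}

\section{A division theorem and a uniform local estimate}\label{sec_est}

\subsection{Division with bounded remainder}

For a complex polynomial matrix $Q=\sum Q_\alpha z^\alpha$ let $\|Q\|$ be the sum of the operator norms of the $Q_\alpha$. This norm is submultiplicative. The essential point of the next theorem is that the bounds for $\deg A$ and $\|H\|$ do not depend on $\Lambda$.

\begin{theorem}\label{theo_div}
There is an integer $b=b(n,m,k,k')\ge1$ with the following property. Let $\Lambda\ge2$, and let $Q$ be a complex $k'\times k$ polynomial matrix of degree at most $m$ such that
\[
\|Q\|\le\Lambda,\qquad \sigma(Q(z))\ge\Lambda^{-1}\quad\text{for }z\in\C^n,\ |z|\le1.
\]
Then there are polynomial matrices $A$ and $H$ with
\[
AQ=\Id+H,\quad \deg A\le b,\quad\|A\|\le\Lambda^b,\quad H(0)=0,\quad\|H\|\le b.
\]
\end{theorem}
\begin{proof}
Suppose that for each $\nu\ge1$ there is a pair $(Q_\nu,\Lambda_\nu)$ satisfying the hypotheses for which the conclusion fails with $b=\nu$. Put $\tau_\nu=\nu\Lambda_\nu$ and fix a free ultrafilter $\mU$ on the positive integers. ``Almost all'' refers to $\mU$.

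Consider the ring of complex sequences $(a_\nu)$ such that, for some $p$, $|a_\nu|\le\tau_\nu^p$ for almost all $\nu$. Divide it by the ideal of sequences such that, for every $p$, $|a_\nu|\le\tau_\nu^{-p}$ for almost all $\nu$. The quotient $\K$ is Robinson's asymptotic field \cite{R73}. It is a field because a sequence outside the ideal satisfies $|a_\nu|>\tau_\nu^{-p}$ for some $p$ and almost all $\nu$. It is algebraically closed because the roots of a monic polynomial with coefficients $c_l$ are bounded by $1+\max|c_l|$. The classes of bounded sequences form a valuation ring $\mO$ of $\K$. Its maximal ideal $\mm$ consists of the classes of sequences tending to $0$ along $\mU$, and contains the nonzero class of $(1/\tau_\nu)$.

The sequence $(Q_\nu)$ defines a matrix $Q$ over $\K[z]$. Let $\mI$ be the ideal generated by its $k\times k$ minors $\Delta$. If $z\in\mm^n$, the Cauchy--Binet formula gives
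\[
\sum_\Delta|\Delta_\nu(z_\nu)|^2=\det\big(Q_\nu(z_\nu)^*Q_\nu(z_\nu)\big)\ge\Lambda_\nu^{-2k}
\]
for almost all $\nu$. So $\mI$ has no zero in $\mm^n$. By Lemma \ref{lemma_val} of the appendix, $\mI$ contains some $g\in\mO[z]$ with $g(0)=1$. By Cramer's rule each matrix $\Delta\,\Id$ is a left multiple of $Q$. Therefore $AQ=g\,\Id$ for some matrix $A$ over $\K[z]$.

Choose representatives of the coefficients of $A$. We obtain matrices $A_\nu$ of bounded degree and constants $p,C$ with $\|A_\nu\|\le\tau_\nu^p$ and $\|A_\nu Q_\nu\|\le C$ for almost all $\nu$. Moreover, $E_\nu=(A_\nu Q_\nu)(0)$ tends to $\Id$ along $\mU$. Since $\Lambda_\nu\ge2$, we have $2\tau_\nu^p\le\Lambda_\nu^\nu$ for large $\nu$. Thus $E_\nu^{-1}A_\nu$ satisfies the conclusion with $b=\nu$ for almost all $\nu$, a contradiction.
\end{proof}

\subsection{Estimates for localized Fourier transforms}\label{subsec_cut}

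Fix $b$ as in Theorem \ref{theo_div}, put $d=b+m$, and let $B'\Subset B\Subset\Om$ be concentric open balls. There is $C_1\ge1$ such that for all integers $N,N'\ge1$ we can find $\chi=\chi_{N,N'}\in\Cc(B)$ with $0\le\chi\le1$, $\chi=1$ on $B'$ and
\begin{equation}\label{cutoff}
|\partial^{\alpha+\beta}\chi|\le(C_1N)^{|\alpha|}(C_1N')^{|\beta|},\qquad|\alpha|\le dN,\ |\beta|\le N'.
\end{equation}
This is Ehrenpreis' construction. Let $5h$ be the difference of the radii. Convolve the characteristic function of the $2h$-neighborhood of $B'$ with $dN$ standard mollifiers of radius $h/(dN)$ and $N'$ of radius $h/N'$. To obtain \eqref{cutoff}, let at most one derivative fall on each mollifier. We set
\[
\mB_{N'}=\{\psi\in\Cc(B):\ |\partial^\beta\psi|\le(C_1N')^{|\beta|}\text{ for }|\beta|\le N'\},\qquad C_2=\esp\, bC_1.
\]
Note that $\chi_{N,N'}\in\mB_{N'}$. In the next proposition $\eps$ is fixed.

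\begin{proposition}\label{prop_core}
Let $u\in\mathcal D'(\Om)^k$, $f=P_\eps(D)u$, $\eta\in\R^n$ and $r=C_2N$. Assume that $Q(z)=P_\eps(\eta+rz)$ satisfies the hypotheses of Theorem \ref{theo_div} with the constant $\Lambda$. Then, for $\chi=\chi_{N,N'}$,
\[
|\wh{\chi u}(\eta)|\le2\Lambda^b\sup_{\psi\in\mB_{N'}}|\wh{\psi f}(\eta)|+\esp^{-N}\sup_{\psi\in\mB_{N'}}|\wh{\psi u}(\eta)|.
\]
\end{proposition}
\begin{proof}
Put $\tilde u=\esp^{-ix\eta}u$ and $\tilde f=\esp^{-ix\eta}f$, so that $Q(D/r)\tilde u=\tilde f$. The identity $AQ=\Id+H$ yields
\begin{equation}\label{neumann}
\tilde u=\sum_{l=0}^{N-1}\big((-H)^lA\big)(D/r)\tilde f+(-H)^N(D/r)\tilde u.
\end{equation}
All the polynomials here have degree at most $dN$. By \eqref{cutoff}, for $|\alpha|\le dN$ the function $(-D/r)^\alpha\chi$ belongs to $(\esp b)^{-|\alpha|}\mB_{N'}$. Hence, if a polynomial matrix $G$ has degree at most $dN$ and no terms of degree less than $l$, then
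\[
|\langle G(D/r)\tilde f,\chi\rangle|\le\|G\|(\esp b)^{-l}\sup_{\psi\in\mB_{N'}}|\wh{\psi f}(\eta)|,
\]
and likewise for $\tilde u$. The matrix $H^l$ has no terms of degree less than $l$, and $\|H^l\|\le b^l$. It remains to apply \eqref{neumann} to $\chi$ and to use $\sum_{l\ge0}\esp^{-l}<2$.
\end{proof}

We now pass to cut-off functions which do not depend on $N$.

\begin{proposition}\label{prop_gain}
Let $T$ be a vector of basic functionals on $\Om$ and $F_\eps=P_\eps(D)T_\eps$. Let $\varphi\in\Cc(B')$, and let $\vartheta\in\Cc(\Om)$ be equal to $1$ on $B$. Given $a,j>0$ and $0<\kappa\le1/2$, there is $M>0$ with the following property. For every $c>0$ there are $c',\eps_0>0$ such that, whenever $\eps<\eps_0$, $\xi\in\R^n$, $|\xi|\ge\eps^{-a}$ and
\begin{equation}\label{lower}
\sigma(P_\eps(\zeta))\ge|\xi|^{-c}\qquad\text{for }|\zeta-\xi|\le\kappa|\xi|,\ |\Im\zeta|\le M\log|\xi|,
\end{equation}
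we have
\begin{equation}\label{gain}
|\wh{\varphi T_\eps}(\xi)|\le|\xi|^{c'}\sup_{|\eta-\xi|\le\kappa|\xi|}|\wh{\vartheta F_\eps}(\eta)|+\tfrac12|\xi|^{-j}.
\end{equation}
\end{proposition}
\begin{proof}
Choose $p$ so that \eqref{basic} holds on $K=\supp\vartheta$ for both $T_\eps$ and $F_\eps$, and let $V$ be either of them. Let $\psi_1,\psi_2$ be supported in $K$ with $\psi_1\psi_2=\psi_1$. Then $\wh{\psi_1V}=(2\pi)^{-n}\wh{\psi_1}*\wh{\psi_2V}$. If $|\eta|\ge1$ and $|\eta'-\eta|\ge\kappa|\eta|/4$, then $1+|\eta'|\le C|\eta'-\eta|$. Splitting the convolution accordingly, we get for every $l\in\N$
\begin{multline}\label{transfer}
|\wh{\psi_1V}(\eta)|\le C\|\psi_1\|_{C^{n+1}}\sup_{|\eta'-\eta|\le\kappa|\eta|/4}|\wh{\psi_2V}(\eta')|\\
+C_l\,\eps^{-p}\|\psi_1\|_{C^{l+p+n+1}}\|\psi_2\|_{C^p}|\eta|^{-l}.
\end{multline}

Write $t=|\xi|$. Then $\eps^{-1}\le t^{1/a}$, and $t$ is large when $\eps$ is small. Put
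\[
q=j+p+p/a+1,\qquad N=N'=\lceil q\log t\rceil,\qquad M=2C_2q.
\]
For each fixed $l$ we have $\|\psi\|_{C^l}\le t^{o(1)}$ as $t\to\infty$, uniformly for $\psi\in\mB_N$.

Let $\eta$ be real with $|\eta-\xi|\le\kappa t/4$. For large $t$, the ball $|\zeta-\eta|\le C_2N$ lies in the region of \eqref{lower}. The coefficients of $P_\eps$ are moderate, so Proposition \ref{prop_core} applies with $\Lambda=t^{c_1}$ for some $c_1\ge c$ independent of $\eps,\xi,\eta$. By \eqref{basic}, the last term in its conclusion is at most
\[
t^{-q+p/a+p+o(1)}=t^{-j-1+o(1)}.
\]
Denote the supremum in \eqref{gain} by $Y$ and fix $l\ge bc_1+p/a+j+1$. For $\psi\in\mB_N$, the estimate \eqref{transfer} with $(\psi_1,\psi_2)=(\psi,\vartheta)$ gives
\[
|\wh{\psi F_\eps}(\eta)|\le t^{o(1)}\big(Y+t^{-bc_1-j-1}\big).
\]
Consequently $|\wh{\chi T_\eps}(\eta)|\le t^{o(1)}(t^{bc_1}Y+t^{-j-1})$. A second application of \eqref{transfer}, at the point $\xi$ and with $(\psi_1,\psi_2)=(\varphi,\chi)$, proves \eqref{gain} with $c'=bc_1+1$.
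\end{proof}

\section{Characterization of $\Ginf$-hypoellipticity}\label{sec_main}

\subsection{Main theorem}

\begin{definition}
The system $P(D)$ is \emph{$\Ginf$-hypoelliptic} if $u$ and $P(D)u$ have the same $\Ginf$-singular support whenever $\Om\subseteq\R^n$ is open and $u\in\G(\Om)^k$.
\end{definition}

\begin{theorem}\label{theo_main}
For any matrix $P$ of polynomials with coefficients in $\wt\C$, the following assertions are equivalent:
\begin{itemize}
\item[(i)] $P(D)$ is $\Ginf$-hypoelliptic;
\item[(ii)] $P(\zeta):\wt\C^k\to\wt\C^{k'}$ is injective for every fast scale $\zeta\in\wt\C^n$ with imaginary part of log-type;
\item[(iii)] $\WF(P(D)T)=\WF(T)$ for all vectors $T$ of basic functionals on all open sets;
\item[(iv)] $\singsupp_{\Ginf}P(D)T=\singsupp_{\Ginf}T$ for all such $T$;
\item[(v)] every $u\in\G(\R^n)^k$ with $P(D)u=0$ is $\Ginf$-regular on some nonempty open set.
\end{itemize}
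\end{theorem}

We derive this from a microlocal theorem which applies to every system, hypoelliptic or not. Its second part shows that no smaller set can replace $\Sigma(P)$ in the first.

\begin{theorem}\label{theo_micro}
\leavevmode
\begin{itemize}
\item[(i)] For every vector $T$ of basic functionals on $\Om$, and in particular for every $T\in\G(\Om)^k$,
\[
\WF(T)\subseteq\WF(P(D)T)\cup(\Om\times\Sigma(P)).
\]
\item[(ii)] There is $u\in\G(\R^n)^k$ with $P(D)u=0$ and $\WF(u)=\R^n\times\Sigma(P)$.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)$ Put $F=P(D)T$, and let $(x_0,\xi_0)\notin\WF(F)$ with $\xi_0\notin\Sigma(P)$. Choose a neighborhood $U$ of $x_0$ and an open cone $\Gamma_1\ni\xi_0$ such that $\overline{\Gamma_1}\cap\Sigma(P)=\emptyset$ and $\vartheta F$ has $\Ginf$-decay in $\Gamma_1$ for all $\vartheta\in\Cc(U)$. Take balls $B'\Subset B\Subset U$ centered at $x_0$, and $\vartheta\in\Cc(U)$ equal to $1$ on $B$. Finally, choose an open cone $\Gamma\ni\xi_0$ and $\kappa\in(0,1/2]$ such that $\eta\in\Gamma_1$ whenever $\eta$ is real, $\xi\in\Gamma$ and $|\eta-\xi|\le\kappa|\xi|$.

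Let $\varphi\in\Cc(B')$ and $a,j,L>0$, and take $M$ from Proposition \ref{prop_gain}. There is $c_0>0$ such that, for small $\eps$,
\[
\sigma(P_\eps(\zeta))\ge\eps^{c_0}\quad\text{if }\Re\zeta\in\Gamma_1,\ \tfrac12\eps^{-a}\le|\zeta|\le2\eps^{-L},\ |\Im\zeta|\le ML\lambda_\eps.
\]
Otherwise we could find $\eps_\nu\downarrow0$ and points of these regions at which $\sigma(P_{\eps_\nu}(\zeta))<\eps_\nu^\nu$. A subsequence would give a critical direction in $\overline{\Gamma_1}$.

It follows that \eqref{lower} holds with $c=c_0/a$ for $\xi\in\Gamma$, $\eps^{-a}\le|\xi|\le\eps^{-L}$. For these $\xi$ and small $\eps$, the $\Ginf$-decay of $\vartheta F$ bounds the first term on the right of \eqref{gain} by $\frac12|\xi|^{-j}$. This proves \eqref{decay}, so $(x_0,\xi_0)\notin\WF(T)$.

$(ii)$ If $\Sigma(P)=\emptyset$, take $u=0$. Otherwise let $(\theta_\nu)_{\nu\ge1}$ be a dense sequence in the set of critical directions. Choose corresponding critical sequences $(\zeta_\eps)_{\eps\in S_\nu}$, with constants $a_\nu,L_\nu$ in \eqref{crit}. By Remark \ref{rem_sel}(iii) we may assume that the $S_\nu$ are disjoint. We may also assume that $\sigma(P_\eps(\zeta_\eps))\le1$ on all of them. Let $w_\eps$ be a unit vector with $|P_\eps(\zeta_\eps)w_\eps|=\sigma(P_\eps(\zeta_\eps))$, and put
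\[
u_\eps(x)=\eps^{\nu+2\nu L_\nu}\esp^{ix\zeta_\eps}w_\eps\quad\text{for }\eps\in S_\nu,\qquad u_\eps=0\quad\text{for }\eps\notin\textstyle\bigcup_\nu S_\nu.
\]
For $\eps\in S_\nu$, $|x|\le\nu$ and $|\alpha|\le\nu$, both $|\partial^\alpha u_\eps(x)|$ and $|\partial^\alpha P_\eps(D)u_\eps(x)|$ are at most $\eps^\nu$. Along each single $S_\nu$, the net $u_\eps$ is moderate and $P_\eps(D)u_\eps$ is negligible. Given a compact set, a derivative and a power of $\eps$, the first observation deals with all but finitely many $\nu$, and the second with the others. Hence $u\in\G(\R^n)^k$ and $P(D)u=0$.

Let $\varphi\ge0$ be a nonzero test function and fix $\nu$. For some $c$ and all small $\eps\in S_\nu$,
\[
|\wh{\varphi u_\eps}(\Re\zeta_\eps)|=\eps^{\nu+2\nu L_\nu}\int\varphi(x)\esp^{-x\Im\zeta_\eps}\,dx\ge\eps^c.
\]
Also $\eps^{-a_\nu/2}\le|\Re\zeta_\eps|\le\eps^{-L_\nu}$, and the direction of $\Re\zeta_\eps$ tends to $\theta_\nu$. So $\varphi u$ has $\Ginf$-decay in no open cone containing $\theta_\nu$. Since $\WF(u)$ is closed and conic, it contains $\R^n\times\Sigma(P)$. Equality follows from $(i)$.
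\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_main}]
By Proposition \ref{prop_inj}, assertion $(ii)$ means that $\Sigma(P)=\emptyset$. The two parts of Theorem \ref{theo_micro} therefore give $(ii)\Rightarrow(iii)$ and $(v)\Rightarrow(ii)$. Lemma \ref{lemma_wf} gives $(iii)\Rightarrow(iv)$, and $(iv)\Rightarrow(i)\Rightarrow(v)$ is immediate.
\end{proof}

\subsection{The case of a single operator}

For $k=k'=1$ the criterion can be tested at real points. We need an elementary lemma.

\begin{lemma}\label{lemma_poly}
Let $g$ be a complex polynomial of degree at most $m$ without zeros in the closed ball of center $\zeta\in\C^n$ and radius $r$. Then
\[
\Big|\frac{g(\zeta+z)}{g(\zeta)}-1\Big|\le\Big(1+\frac{|z|}r\Big)^m-1,\qquad z\in\C^n.
\]
If $r=1$, then $\|g\|\le C(1+|\zeta|)^m|g(\zeta)|$ with $C=C(n,m)$.
\end{lemma}
\begin{proof}
For a unit vector $w$ write $g(\zeta+tw)=g(\zeta)\prod_l(1-t/t_l)$. There are at most $m$ factors, and $|t_l|>r$. Expanding the product gives the first estimate. For $r=1$ it bounds $|g|$ on the unit ball by $(2+|\zeta|)^m|g(\zeta)|$, which gives the second.
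\end{proof}

\begin{corollary}\label{cor_scalar}
For a single operator $P(D)$ with coefficients in $\wt\C$, the following assertions are equivalent:
\begin{itemize}
\item[(i)] $P(D)$ is $\Ginf$-hypoelliptic;
\item[(ii)] $P(\zeta)$ is invertible for every admissible fast scale $\zeta\in\wt\C^n$;
\item[(iii)] for every fast scale $\xi\in\wt\R^n$, the number $P(\xi)$ is invertible and
\[
\lim_{\eps\to0}\ \lambda_\eps^{|\alpha|}\,\frac{\partial^\alpha P_\eps(\xi_\eps)}{P_\eps(\xi_\eps)}=0\qquad\text{for all }\alpha\ne0.
\]
\end{itemize}
If $N(P)\ne\emptyset$, they are also equivalent to Garetto's condition \eqref{garetto}.
\end{corollary}
\begin{proof}
Theorem \ref{theo_main} and Proposition \ref{prop_inj} give $(i)\Leftrightarrow(ii)$. The limits in $(iii)$ say that $Q_\eps(z)=P_\eps(\xi_\eps+\lambda_\eps z)/P_\eps(\xi_\eps)$ tends to $1$ uniformly on compact sets. Assume $(ii)$ and let $M>0$. By Remark \ref{rem_sel}(ii), $Q_\eps$ has no zeros in $|z|\le M$ for small $\eps$. As $M$ is arbitrary, Lemma \ref{lemma_poly} gives $(iii)$. Conversely, apply $(iii)$ to $\xi=\Re\zeta$ and use $P_\eps(\zeta_\eps)=P_\eps(\xi_\eps)Q_\eps(i\Im\zeta_\eps/\lambda_\eps)$.

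If $\zeta\in N(P)$ and $\val(|\Re\zeta|)<0$, then a representative of $\zeta$ is a critical sequence along a suitable null sequence. Conversely, let $(\zeta_\eps)_{\eps\in S}$ be critical and $\zeta^0\in N(P)$. Putting $\zeta_\eps=\zeta^0_\eps$ for $\eps\notin S$, we obtain a point of $N(P)$ which violates \eqref{garetto}.
\end{proof}

\begin{example}
\leavevmode
\begin{itemize}
\item[(i)] The assumption $N(P)\ne\emptyset$ cannot be dropped. Let $S$ be a null sequence, $P_\eps(\zeta)=1-\eps\zeta_1$ for $\eps\in S$, and $P_\eps=1$ otherwise. Then $N(P)=\emptyset$, so \eqref{garetto} holds. But the net equal to $\esp^{ix_1/\eps}$ on $S$ and to $0$ elsewhere defines a solution of $P(D)u=0$ which is not in $\Ginf$.
\item[(ii)] Let $n\ge2$, $\omega\in\wt\R$ and $P(D)=D_1+i\omega$. By Corollary \ref{cor_scalar}(iii), $P(D)$ is $\Ginf$-hypoelliptic if and only if $|\omega_\eps|/\log(1/\eps)\to\infty$. None of the operators $P_\eps(D)$ is hypoelliptic in the classical sense. So conditions which force the classical hypoellipticity of the representatives, such as the symbol estimates of \cite{GGO,HOP}, are not necessary.
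\end{itemize}
\end{example}

\section{Applications to other types of regularity}\label{sec_other}

\subsection{$\G$-hypoellipticity}

As in \cite{G08,G10}, we call $P(D)$ \emph{$\G$-hypoelliptic} if $T$ and $P(D)T$ have the same $\G$-singular support for all vectors $T$ of basic functionals on all open sets.

\begin{theorem}\label{theo_G}
The system $P(D)$ is $\G$-hypoelliptic if and only if for every $M>0$ there is $c>0$ such that
\begin{equation}\label{condG}
\sigma(P(\zeta))>|\zeta|^{-c}
\end{equation}
for all $\zeta\in\wt\C^n$ with $|\zeta_\eps|\ge\eps^{-c}$ and $|\Im\zeta_\eps|\le M\log|\zeta_\eps|$.
\end{theorem}
\begin{proof}
Assume the condition, and let $F=P(D)T$ belong to $\G$ near $x_0$. Choose $B',B,\vartheta$ around $x_0$ so that $\vartheta F$ has $\G$-decay in $\R^n\setminus0$. Let $\varphi\in\Cc(B')$ and $j>0$. Take $M$ from Proposition \ref{prop_gain} with $a=1$ and $\kappa=1/2$, and let $c$ correspond to $2M$ in the condition.

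By Remark \ref{rem_sel}(ii), for every $L$ and small $\eps$ the bound \eqref{lower} holds, with exponent $c+1$, whenever $\eps^{-c-1}\le|\xi|\le\eps^{-L}$. Thus \eqref{gain} holds in this range, with $c'$ independent of $L$. Let $a'$ be a threshold in \eqref{decay} for $\vartheta F$ and the exponent $c'+j+1$. Then $\varphi T$ satisfies \eqref{decay} with $a=\max\{c,a'\}+1$. By Lemma \ref{lemma_wf}, $T$ belongs to $\G$ near $x_0$.

Conversely, suppose that the condition fails for some $M$. By Remark \ref{rem_sel} there are disjoint null sequences $S_\nu$, $\nu\ge1$, points $\zeta_\eps$ which are moderate along each $S_\nu$, and unit vectors $w_\eps$ such that
\[
|\zeta_\eps|\ge\eps^{-\nu},\quad|\Im\zeta_\eps|\le M\log|\zeta_\eps|,\quad|P_\eps(\zeta_\eps)w_\eps|\le2|\zeta_\eps|^{-\nu},\qquad\eps\in S_\nu.
\]
On the unit ball put $T_\eps=|\zeta_\eps|^{M+1}\esp^{ix\zeta_\eps}w_\eps$ for these $\eps$, and $T_\eps=0$ otherwise. Integration by parts gives $|T_\eps(\psi)|\le C\|\psi\|_{C^p}$ for $p\ge2M+1$, so this net defines a vector $T$ of basic functionals. On $S_\nu$ we have
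\[
|\partial^\alpha P_\eps(D)T_\eps|\le2|\zeta_\eps|^{2M+1+|\alpha|-\nu}.
\]
For fixed $\alpha$ this is at most $2$ for all but finitely many $\nu$, and it is moderate along the remaining $S_\nu$. Hence $P(D)T$ belongs to $\G$. On the other hand, for $\varphi\ge0$ we have $|\wh{\varphi T_\eps}(\Re\zeta_\eps)|\ge|\zeta_\eps|\int\varphi$ on every $S_\nu$. Since $\nu$ is arbitrary, $\varphi T$ does not have $\G$-decay unless $\varphi=0$. So $T$ does not belong to $\G$.
\end{proof}

\subsection{Gevrey and analytic hypoellipticity}

We use the following classes; compare \cite{M}, and \cite{PSV} for the analytic case $s=1$.

\begin{definition}
Let $s\ge1$. We write $u\in\Gs(\Om)$ if every point of $\Om$ has a neighborhood on which $u$ has a representative $(v_\eps)_\eps$ such that, for some $p,C,\eps_0>0$,
\begin{equation}\label{gevrey}
|\partial^\alpha v_\eps|\le\eps^{-p}(C|\alpha|^s)^{|\alpha|}\qquad\text{for all $\alpha$ and all }\eps<\eps_0.
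\end{equation}
The system $P(D)$ is \emph{$\Gs$-hypoelliptic} if, for every open $\Om$ and $u\in\G(\Om)^k$, the relation $P(D)u\in\Gs(\Om)^{k'}$ implies $u\in\Gs(\Om)^k$.
\end{definition}

Clearly $\Gs\subseteq\Ginf$. If \eqref{gevrey} holds on $B$, then $N$ integrations by parts give
\begin{equation}\label{gevfourier}
|\wh{\psi v_\eps}(\xi)|\le|B|\,\eps^{-p}(C_3N^s/|\xi|)^N,\qquad\psi\in\mB_N,
\end{equation}
where $C_3=\sqrt n\,(C+C_1)$.

\begin{theorem}\label{theo_gevrey}
Let $s\ge1$. The system $P(D)$ is $\Gs$-hypoelliptic if and only if for every $\delta>0$ there is $C_\delta>0$ such that
\begin{equation}\label{condS}
\sigma(P(\zeta))>\exp(-\delta|\zeta|^{1/s})
\end{equation}
for all admissible $\zeta\in\wt\C^n$ with $|\zeta_\eps|^{1/s}\ge C_\delta(\lambda_\eps+|\Im\zeta_\eps|)$.
\end{theorem}

The proof requires a lemma which produces a representative satisfying \eqref{gevrey}. Let $B''\Subset B'$ be a third concentric ball. Let $\varphi_N\in\Cc(B')$ be the function $\chi_{N,N}$ of Subsection \ref{subsec_cut} constructed for the pair $B''\Subset B'$. For $u\in\G(\Om)^k$ there is $p$ such that, for every $q$ and small $\eps$,
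\begin{equation}\label{trivial}
|\wh{\varphi_Nu_\eps}(\xi)|\le\eps^{-p}(1+|\xi|)^{-n-1},\qquad\lambda_\eps\le N\le q\lambda_\eps.
\end{equation}
Indeed, any fixed power of $q\lambda_\eps$ is $o(\eps^{-1})$. The same bound holds with $\psi\in\mB_N$ in place of $\varphi_N$.

\begin{lemma}\label{lemma_rep}
Let $u\in\G(\Om)^k$. Suppose that there are $p,R>0$ such that, for every $q\in\N$ and small $\eps$,
\begin{equation}\label{tail}
\int_{|\xi|\ge RN^s}|\wh{\varphi_Nu_\eps}(\xi)|\,d\xi\le\eps^{-p}\esp^{-N},\qquad\lambda_\eps\le N\le q\lambda_\eps.
\end{equation}
Then $u\in\Gs(B'')^k$.
\end{lemma}
\begin{proof}
We may assume $k=1$. Choose $q_\eps\to\infty$ so slowly that \eqref{trivial} and \eqref{tail} hold, for small $\eps$, whenever $N_0\le N\le N_1$, where $N_0=\lceil\lambda_\eps\rceil$ and $N_1=\lfloor q_\eps\lambda_\eps\rfloor$. Define entire functions
\[
v_N(z)=(2\pi)^{-n}\int_{|\xi|\le RN^s}\esp^{iz\xi}\,\wh{\varphi_Nu_\eps}(\xi)\,d\xi.
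\]
After increasing $p$ we have
\[
|v_N-u_\eps|\le\eps^{-p}\esp^{-N}\ \text{ on }B'',\qquad|\partial^\alpha v_N(z)|\le\eps^{-p}(RN^s)^{|\alpha|}\esp^{RN^s|\Im z|}.
\]
We show that $v_{N_1}$ satisfies \eqref{gevrey} on compact subsets of $B''$. It is then moderate, and its difference with $u_\eps$ is negligible in the supremum norm. By \cite[Theorem 1.2.3]{GKOS}, a moderate net with negligible supremum norms on compact sets is negligible, so $v_{N_1}$ represents $u$ on $B''$.

We use the two-constants theorem in the following form. If a holomorphic function is bounded by $A$ on a polydisc with real center, and by $\beta A$, $0<\beta\le1$, at its real points, then it is bounded by $\beta^\omega A$ on the concentric polydisc of half the radius. Here $\omega=\omega(n)>0$. This follows by applying the one-variable theorem on half-discs in each variable in turn.

Let $x$ range over a compact subset of $B''$, and let $N_0\le N<N_1$. Consider $v_{N+1}-v_N$ on the polydisc of center $x$ and radius $hN^{1-s}$. We fix $h>0$ so small that the real points lie in $B''$ and $2^s\sqrt n\,Rh\le\omega/2$. Then we may take $A=2\eps^{-p}\esp^{\omega N/2}$ and $\beta=\esp^{-N}$. Cauchy's inequalities give
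\[
|\partial^\alpha(v_{N+1}-v_N)(x)|\le2\eps^{-p}\esp^{-\omega N/2}\,\alpha!\,(2N^{s-1}/h)^{|\alpha|}.
\]
Since $N^{(s-1)j}\esp^{-\omega N/4}\le(Cj^{s-1})^j$ for all $j\in\N$, summation over $N$ proves \eqref{gevrey} for $v_{N_1}-v_{N_0}$. For $v_{N_0}$ it follows from $N_0^{sj}\le\esp^{N_0}(sj)^{sj}$ and $\esp^{N_0}\le\esp/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_gevrey}]
\emph{Sufficiency.} Let $f_\eps=P_\eps(D)u_\eps$. Choose the balls around a given point so that, near $\overline B$, the net $f_\eps$ differs by a negligible net from one satisfying \eqref{gevrey}. Let $C_3$ be the corresponding constant in \eqref{gevfourier}. Let $C_4$ be such that $|\wh{\varphi_N}(\eta)|\le|B'|(C_4N/|\eta|)^N$ for all $N$. Put $\gamma=(2\esp C_3)^{-1/s}$ and $\delta=\gamma/(8b)$, and fix $R$ with
\[
R\ge\max\{4C_2,\,2\esp C_4\},\qquad\gamma R^{1/s}\ge2,\qquad(R/4)^{1/s}\ge C_\delta(1+C_2).
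\]
We verify \eqref{tail}. Let $q\ge1$ and $\lambda_\eps\le N\le q\lambda_\eps$. We write $X\lesssim Y$ if $X\le\eps^{-p}Y$ for $\eps<\eps_0$, where $p$ and $\eps_0$ are independent of $N$ and of the frequency, and $p$ is also independent of $q$.

By \eqref{trivial}, the part of the integral over $|\xi|\ge\eps^{-q}$ is $\lesssim\eps^q\le\esp^{-N}$. It therefore suffices to prove
\begin{equation}\label{goal}
|\wh{\varphi_Nu_\eps}(\xi)|\lesssim\esp^{-N}t^{-n-1}\qquad\text{for }t=|\xi|\in[RN^s,\eps^{-q}].
\end{equation}
Let $\eta$ be real with $|\eta-\xi|\le t/2$, and let $|\zeta-\eta|\le C_2N$. Then $t/4\le|\zeta|\le2t$ and $|\Im\zeta|\le C_2q\lambda_\eps$. By the choice of $R$ we also have $|\zeta|^{1/s}\ge C_\delta(\lambda_\eps+|\Im\zeta|)$. Remark \ref{rem_sel}(ii) and \eqref{condS} give $c=c(q)>0$ such that, for small $\eps$,
\[
\sigma(P_\eps(\zeta))\ge\eps^c+\exp(-2\delta t^{1/s}).
\]
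Put
\[
q'=\max\{4bc,\,5q(mb+n+1)\},\qquad N'=\big\lfloor\min\{\gamma t^{1/s},\,q'\lambda_\eps\}\big\rfloor.
\]
Considering the two possible values of the minimum, we find for small $\eps$ that
\begin{equation}\label{choices}
N'\ge2N,\qquad t^{mb+n+1}\le\esp^{N'/4},\qquad\sigma(P_\eps(\zeta))\ge\esp^{-(N'+1)/(4b)}.
\end{equation}
Thus Proposition \ref{prop_core} applies at $\eta$ with some $\Lambda\lesssim t^m\esp^{N'/(4b)}$.

Let $\psi\in\mB_{N'}$. We have $C_3(N')^s/|\eta|\le1/\esp$, and a negligible net is eventually smaller than $\eps^{q'}\le\esp^{-N'}$. Hence \eqref{gevfourier} gives $|\wh{\psi f_\eps}(\eta)|\lesssim\esp^{-N'}$. As in \eqref{trivial}, $|\wh{\psi u_\eps}(\eta)|\lesssim t^{-n-1}$. For $\chi=\chi_{N,N'}$ we conclude from \eqref{choices} that
\[
|\wh{\chi u_\eps}(\eta)|\lesssim t^{mb}\esp^{-3N'/4}+\esp^{-N}t^{-n-1}\lesssim\esp^{-N}t^{-n-1}.
\]
Now $\wh{\varphi_Nu_\eps}=(2\pi)^{-n}\wh{\varphi_N}*\wh{\chi u_\eps}$. Here $\|\wh{\varphi_N}\|_{L^1}\lesssim1$, $\|\wh{\chi u_\eps}\|_{L^\infty}\lesssim1$, and
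\[
\int_{|\eta'|\ge t/2}|\wh{\varphi_N}(\eta')|\,d\eta'\le Ct^n\Big(\frac{2C_4N}t\Big)^{2n+1}\esp^{-(N-2n-1)}\lesssim\esp^{-N}t^{-n-1}.
\]
This proves \eqref{goal}, and Lemma \ref{lemma_rep} applies.

\emph{Necessity.} Let $P(D)$ be $\Gs$-hypoelliptic. Then Theorem \ref{theo_main}$(v)$ holds, so there is no critical sequence. Suppose that the condition fails for some $\delta$. By Remark \ref{rem_sel} there are disjoint null sequences $S_\nu$, $\nu\ge2$, points $\zeta_\eps$ and unit vectors $w_\eps$ such that, on $S_\nu$,
\[
|\zeta_\eps|^{1/s}\ge\nu(\lambda_\eps+|\Im\zeta_\eps|),\qquad P_\eps(\zeta_\eps)w_\eps=y_\eps+y'_\eps,\qquad|y_\eps|\le\exp(-\delta|\zeta_\eps|^{1/s}).
\]
Along each $S_\nu$, the net $\zeta_\eps$ is moderate, $\Im\zeta_\eps=O(\lambda_\eps)$ and $y'_\eps$ is negligible.

If $|\zeta_\eps|>\eps^{-1}$ for infinitely many $\eps\in S_\nu$, we obtain a critical sequence, which is excluded. Passing to subsequences, we may therefore assume that on $S_\nu$
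\[
|\zeta_\eps|\le\eps^{-1},\qquad|y'_\eps|\le\eps^\nu,\qquad(M_\nu-1)\lambda_\eps\le|\Im\zeta_\eps|\le M_\nu\lambda_\eps
\]
for some integer $M_\nu\ge1$. In particular, $y'_\eps$ is negligible on the union of the $S_\nu$.

On the unit ball put $u_\eps=\eps^{M_\nu}\esp^{ix\zeta_\eps}w_\eps$ for $\eps\in S_\nu$, and $u_\eps=0$ otherwise. Then $|\partial^\alpha u_\eps|\le\eps^{-|\alpha|}$, so this net is moderate. A representative of $P(D)u$ is obtained by replacing $w_\eps$ with $y_\eps$. It satisfies \eqref{gevrey}, because $|\zeta|^j\exp(-\delta|\zeta|^{1/s})\le(sj/\delta)^{sj}$.

By hypoellipticity, $u$ has a representative $(v_\eps)_\eps$ satisfying \eqref{gevrey} and \eqref{gevfourier}, with some $p$ and $C_3$, near the closure of a ball $B$ in the unit ball. For $\eps\in S_\nu$ put $N=\lceil(2M_\nu+p+1)\lambda_\eps\rceil$ and $\chi=\chi_{N,N}$. For small $\eps$ we have
\[
N\le(p+4)M_\nu\lambda_\eps,\qquad|\Re\zeta_\eps|\ge\tfrac12|\zeta_\eps|\ge\tfrac12(\nu M_\nu\lambda_\eps)^s.
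\]
Fix $\nu$ with $\nu^s\ge2\esp C_3(p+4)^s$. Then \eqref{gevfourier} gives
\[
|\wh{\chi v_\eps}(\Re\zeta_\eps)|\le|B|\,\eps^{-p}\esp^{-N}\le|B|\,\eps^{2M_\nu+1},
\]
whereas $|\wh{\chi u_\eps}(\Re\zeta_\eps)|\ge|B'|\,\eps^{2M_\nu}$ since $\chi\ge0$. This contradicts the negligibility of $u_\eps-v_\eps$ on $\overline B$.
\end{proof}

\subsection{Single operators and systems}

For one equation, the quantitative lower bounds in the last two theorems follow from invertibility alone.

\begin{corollary}\label{cor_last}
If $k=k'=1$, Theorems \ref{theo_G} and \ref{theo_gevrey} remain true when \eqref{condG} and \eqref{condS} are replaced by the requirement that $P(\zeta)$ be invertible. In particular, every $\Ginf$-hypoelliptic single operator is $\G$-hypoelliptic.
\end{corollary}
\begin{proof}
Each of the two inequalities implies invertibility. Conversely, invertibility at one generalized point gives $\|P_\eps\|\ge\eps^{c_0}$ for some $c_0>0$ and small $\eps$.

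In the case of Theorem \ref{theo_G}, let invertibility hold in the region with constants $(M+1,c)$. Let $\zeta$ belong to the region with constants $(M,c')$, where $c'=c+m+c_0+2$. In the case of Theorem \ref{theo_gevrey}, let invertibility hold in the region with constant $C$. Let $\zeta$ belong to the region with constant $C_\delta=2C+2(c_0+1)/\delta$.

In both cases the closed unit ball about $\zeta_\eps$ lies in the region of invertibility for small $\eps$. By Remark \ref{rem_sel}(ii) it contains no zero of $P_\eps$. Lemma \ref{lemma_poly} gives
\[
|P_\eps(\zeta_\eps)|\ge\eps^{c_0+1}|\zeta_\eps|^{-m}
\]
for small $\eps$. The right-hand side is eventually at least $2|\zeta_\eps|^{-c'}$ in the first case, and at least $2\exp(-\delta|\zeta_\eps|^{1/s})$ in the second.
\end{proof}

\begin{example}
Corollary \ref{cor_last} does not extend to systems. Let $n=k=1$ and $k'=2$, and let $S_\nu$, $\nu\ge1$, be disjoint null sequences. Put
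\[
P_\eps(\zeta)=\begin{pmatrix}1-\eps^\nu\zeta\\ \eps^{\nu^2}\end{pmatrix}\quad\text{for }\eps\in S_\nu,\qquad P_\eps(\zeta)=\begin{pmatrix}1\\0\end{pmatrix}\quad\text{otherwise}.
\]
Let $|\zeta|\le\eps^{-L}$ with $L\in\N$, and let $\eps\in S_\nu$, $\eps\le1/2$. The first entry has modulus at least $1/2$ if $\nu>L$, and the second is at least $\eps^{L^2}$ if $\nu\le L$. Thus $P(\zeta)$ is injective at every generalized point, and $P(D)$ is $\Ginf$-hypoelliptic. At $\zeta=[(\eps^{-\nu})_\eps]$, however, we have $\sigma(P_\eps(\zeta_\eps))=|\zeta_\eps|^{-\nu}$ on $S_\nu$. By Theorem \ref{theo_G}, $P(D)$ is not $\G$-hypoelliptic.
\end{example}

\section*{Appendix: polynomial ideals over valued fields}
\setcounter{section}{1}
\setcounter{theorem}{0}
\renewcommand{\thesection}{\Alph{section}}

The following is a Nullstellensatz of a standard kind in valuation theory. We deduce it from two classical results.

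The first is Chevalley's extension theorem \cite[Theorem 10.2]{Mat}. If $\mathfrak q$ is a proper ideal of a subring of a field, then the field has a valuation ring which contains the subring and whose maximal ideal contains $\mathfrak q$.

The second is Robinson's theorem \cite{R56} that the theory of algebraically closed, nontrivially valued fields is model complete. We use the following consequence. Let $\K\subseteq\K'$ be two such fields, with valuation rings $\mO=\mO'\cap\K$ and $\mO'$ and maximal ideals $\mm$ and $\mm'$. If finitely many polynomials over $\K$ have a common zero with coordinates in $\mm'$, then they have one with coordinates in $\mm$.

\begin{lemma}\label{lemma_val}
Let $\K$ be an algebraically closed field, and let $\mO$ be a valuation ring of $\K$ with maximal ideal $\mm\ne0$. If an ideal $\mI\subseteq\K[z_1,\dots,z_n]$ has no zero in $\mm^n=\mm\times\dots\times\mm$, then it contains a polynomial $g\in\mO[z]$ with $g(0)=1$.
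\end{lemma}
\begin{proof}
The set $Z=\{g\in\mO[z]:g(0)\notin\mm\}$ is multiplicatively closed, and it suffices to show that it meets $\mI$. If it does not, there is a prime ideal $\mathfrak p\supseteq\mI$ of $\K[z]$ disjoint from $Z$. Let $\K'$ be an algebraic closure of the field of fractions of $\K[z]/\mathfrak p$, and let $t=(t_1,\dots,t_n)$ be the image of $z$. The ideal
\[
\mathfrak q=\{h(t):h\in\mO[z],\ h(0)\in\mm\}
\]
of $\mO[t]$ is proper, since $h(t)=1$ would give $1-h\in\mathfrak p\cap Z$. Chevalley's theorem yields a valuation ring $\mO'\supseteq\mO[t]$ of $\K'$ whose maximal ideal $\mm'$ contains $\mathfrak q$. If $x\in\K\setminus\mO$, then $1/x\in\mm\subseteq\mm'$, so $x\notin\mO'$. Hence $\mO'\cap\K=\mO$.

The point $t$ has coordinates in $\mm'$ and is a zero of the finitely generated ideal $\mI$. By Robinson's theorem $\mI$ has a zero in $\mm^n$, a contradiction.
\end{proof}

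\end{document}
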